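\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\title{Subset sums from a set with few subset products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We first fix some notation. For a finite set $A \subseteq \C$, put
$$
\Sigma(A)\ :=\ \Big\{ \sum_{a \in S} a\ :\ S \subseteq A \Big\},\qquad
\Pi(A)\ :=\ \Big\{ \prod_{a \in S} a\ :\ S \subseteq A \Big\},
$$
and for an infinite set $X \subseteq \C$, put
$$
g_X(n)\ :=\ \min_{A \subseteq X,\ |A| = n} \big( |\Sigma(A)| + |\Pi(A)| \big).
$$
We write $\N$ for the positive integers, $\log_2 n$ for $\log\log n$, and
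$\log_3 n$ for $\log\log\log n$. The rank of a group
$\Gamma \subseteq \C^*$ is the dimension of $\Gamma \otimes \Q$.

A field $F$ of algebraic numbers is a {\it Bogomolov field} if there is
$c_F > 0$ such that every nonzero element of $F$ which is not a root of
unity has absolute logarithmic Weil height at least $c_F$. Every number
field has this property. So do the field of all totally real numbers, by
Schinzel \cite{schinzel}, and the field generated by all roots of unity,
by Amoroso and Dvornicich \cite{amoroso1}.
\bigskip

The problem of estimating $g_\N(n)$ was posed by Erd\H os and Szemer\'edi
\cite{erdos}, in the paper where they proved the first sum-product
inequality. They conjectured that $g_\N(n)$ grows faster than every power
of $n$, and they gave an example with
$\log g_\N(n) \ll (\log n)^2/\log_2 n$. Chang \cite{chang} proved the
conjecture, and showed that the example has the right order. Her lower
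bound has the constant $1/8$, which a remark of Ruzsa in the same paper
raises to $1/2$. The outcome is
\begin{equation} \label{chang_bounds}
\Big( \frac12 - o(1) \Big) \frac{(\log n)^2}{\log_2 n}
\ \leq\ \log g_\N(n)\ \leq\ (1 + o(1)) \frac{(\log n)^2}{\log_2 n}.
\end{equation}
As far as we know, this gap has not been narrowed since. Chang's method
was developed further, for $k$-fold sums and products of integers, by
Bourgain and Chang \cite{bourgain} and by P\'alv\"olgyi and Zhelezov
\cite{palvolgyi}. Shkredov \cite{shkredov} studied the related question
for additive and multiplicative dimension.

The proof of (\ref{chang_bounds}) rests on prime factorization, and much
less is known for real or complex numbers. There the standard substitute
is the bound of Amoroso and Viada \cite{amoroso2} for linear equations in
a group of finite rank; see for example Mudgal \cite{mudgal}. It is enough
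to show that $g_\C(n)$ grows faster than every power of $n$, but it appears
to give only $n^{(\log n)^c}$ for a small $c > 0$. Nor is it clear that
the reals should behave like the integers. Bloom, Sawin, Schildkraut and
Zhelezov \cite{bloom} recently disproved the sum-product conjecture, and
its $k$-fold version, using sets of totally real algebraic integers.

In this paper we determine $\log g_\N(n)$ asymptotically. The answer is the
same over every Bogomolov field, and in particular over the totally real
numbers.

\begin{theorem} \label{main_theorem1}
Let $F$ be a Bogomolov field, and let $\N \subseteq X \subseteq F$. Then
for all $n > n_0(F)$,
$$
\frac{(\log n)^2}{\log_2 n + 3 \log_3 n}\ \leq\ \log g_X(n)\ \leq\
\frac{(\log n)^2}{\log_2 n - 3 \log_3 n}.
$$
In particular, $g_\N(n) = n^{(1+o(1)) \log n/\log\log n}$.
\end{theorem}

For arbitrary real or complex numbers we determine the order of magnitude.

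\begin{theorem} \label{main_theorem2}
For all sufficiently large $n$,
$$
\log g_\C(n)\ \geq\ \frac{(\log n)^2}{2 \log_2 n + 4 \log_3 n}.
$$
Hence $\log g_\R(n)$ and $\log g_\C(n)$ both have order
$(\log n)^2/\log\log n$.
\end{theorem}

The same argument shows how quickly the number of sums must rise as the
number of products falls.

\begin{theorem} \label{main_theorem3}
Fix $\alpha > 0$. Suppose that $A$ is a set of $n$ complex numbers with
\begin{equation} \label{few_products}
\log |\Pi(A)|\ \leq\ \alpha (\log n)^2/\log_2 n.
\end{equation}
Then $\log |\Sigma(A)| \geq (\log n)^{1 + 1/(2\alpha) - o(1)}$. If $A$ lies
in a fixed Bogomolov field, then
$$
\log |\Sigma(A)|\ \geq\ (\log n)^{1 + 1/\alpha - o(1)},
$$
and this exponent is best possible, even for $A \subseteq \N$.
\end{theorem}

\subsection{Some remarks}

Our proof resembles the argument that Croot and Hart \cite{croot} used
for $k$-fold sums from a set with few products. Theirs is a dichotomy. If a
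set is spread over many scales, then its sums are distinct for reasons of
size. If it is not, then it contains a cluster whose ratios are close to
$1$, and there distinct sums are obtained from the Tarry-Escott problem.

We run a similar dichotomy at several absolute values of a number field in
turn, using no more of them than the multiplicative rank of the set
(Lemmas \ref{scale_lemma} and \ref{cluster_lemma}). What survives is a
cluster whose ratios have size close to $1$ at all places at once, in an
average sense. The Tarry-Escott problem then enters in the opposite
direction from \cite{croot}. A single coincidence between sums from the
cluster forces a whole system of equal power sums, and that system has few
solutions (Lemma \ref{tarry_lemma}).

Several ideas are borrowed. Splitting a set by one valuation after
another is the method of \cite{chang} and \cite{palvolgyi}. The use of
$p$th powers modulo $p$ for numbers of small height is due to Dobrowolski
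\cite{dobrowolski}. The inequality in the proof of Lemma \ref{rank_lemma}
is a standard fact about zonotopes; compare Stanley \cite{stanley}. The
weighted norm in Lemma \ref{norm_lemma} is a change of density of the kind
used by Bourgain, Lindenstrauss and Milman \cite{blm}.

We do not determine the constant for $\R$ or $\C$; our results place it
between $1/2$ and $1$. The loss occurs because we pay once to reach a
cluster of bounded height, and again to reach a cluster of very small
height. In a Bogomolov field the second step is almost free.

\section{Preliminary lemmas and results} \label{prelim_section}

In proving the lower bounds we may assume that $A$ lies in a number field.
Indeed, let $R \subseteq \C$ be the $\Q$-algebra generated by the elements
of $A$, the inverses of its nonzero elements, and the inverses of its
nonzero differences. By the Nullstellensatz, the quotient of $R$ by a
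maximal ideal is a number field. The quotient map is injective on $A$, and
it maps $\Sigma(A)$ and $\Pi(A)$ onto the corresponding sets for the image
of $A$. So these two sets do not grow. When $A$ lies in a Bogomolov field,
it already lies in a number field, and we leave it alone.
\bigskip

For a number field $K$, we write $\E_\sigma$ for the average over all
embeddings $\sigma : K \to \C$. A {\it unit} is a unit of the ring of
integers of $K$. The height of a unit $u$ is
\begin{equation} \label{unit_height}
h(u)\ =\ \tfrac12\, \E_\sigma \big| \log |\sigma(u)| \big|.
\end{equation}
A set is {\it dissociated} if all its subset sums are distinct. We let
$\dim(A)$ be the largest size of a dissociated subset of $A$, so that
$2^{\dim(A)} \leq |\Sigma(A)|$. The letter $C$ denotes an absolute
constant, which may change from line to line.

We will need B\'ezout's theorem in the following form (see
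\cite[Section 12.3]{fulton}).

\begin{theorem} \label{bezout_theorem}
A system of $s$ polynomial equations in $s$ complex unknowns, of degrees
$d_1, ..., d_s$, has at most $d_1 \cdots d_s$ solutions at which its
Jacobian determinant is nonzero.
\end{theorem}

The first lemma is the only place where we use the number of products.

\begin{lemma} \label{rank_lemma}
Let $n$ be sufficiently large, and let $\log n \leq M \leq (\log n)^3$.
Suppose that $A$ is a set of $n$ complex numbers with $|\Pi(A)| \leq e^M$.
Then at least $n/3$ elements of $A$ lie in a subgroup of $\C^*$ of rank at
most
\begin{equation} \label{r_def}
r\ :=\ \Big\lfloor \frac{M}{\log n - 3 \log_2 n} \Big\rfloor.
\end{equation}
\end{lemma}

\noindent {\bf Proof of the lemma.} We claim that a finite list of vectors
in a $\Q$-vector space $V$ has at least as many distinct subset sums as it
has linearly independent sublists. We induct on the length of the list,
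the empty list being clear. Let $v$ be the last vector, and let $T$ be the
set of subset sums of the others. We may assume that $v \neq 0$. Every
line parallel to $v$ that meets $T$ contains a point of
$(T+v) \setminus T$. Hence, if $\pi : V \to V/\Q v$ is the quotient map,
$$
|T \cup (T+v)|\ \geq\ |T| + |\pi(T)|.
$$
By induction, $|T|$ is at least the number of independent sublists that
omit $v$, and $|\pi(T)|$ is at least the number that contain $v$. This
proves the claim.

Now list the images of the nonzero elements of $A$ in
$V = \C^* \otimes \Q$, with multiplicity. If the lemma fails, then every
subspace of dimension at most $r$ contains fewer than $n/3$ members of the
list. So we can choose $r+1$ independent members one after another, with
at least $n/2$ choices each time. Since $r + 1 \leq 2(\log n)^2$, the claim
gives
$$
|\Pi(A)|\ \geq\ \frac{(n/2)^{r+1}}{(r+1)!}\ \geq\
\Big( \frac{n}{(\log n)^3} \Big)^{r+1}\ >\ e^M,
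$$
which is a contradiction.
\hfill $\blacksquare$
\bigskip

Next comes the dichotomy at a single absolute value. It says that whatever
we lose in size by passing to one scale is matched by a drop in dimension.

\begin{lemma} \label{scale_lemma}
Let $K$ be a number field, let $D \geq 2$, and let $A \subseteq K^*$ be a
nonempty finite set with $\dim(A) \leq D$. Let $|\cdot|_v$ be either a
non-archimedean absolute value on $K$, or $|\sigma(\cdot)|$ for an
embedding $\sigma$. Then there are an integer $m \geq 1$ and a set
$B \subseteq A$ with
$$
|A|\ \leq\ m (1 + \log 2D) |B|,\qquad
\dim(B)\ \leq\ \dim(A) - \frac{m-2}{2},
$$
such that all $b, b' \in B$ satisfy $|b/b'|_v = 1$ in the non-archimedean
case, and $|b/b'|_v \leq D+1$ in the archimedean case.
\end{lemma}

\noindent {\bf Proof of the lemma.} Divide $A$ into classes, according to
the value of $|a|_v$ in the non-archimedean case, and according to the
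integer $j$ with $(D+1)^j \leq |a|_v < (D+1)^{j+1}$ in the archimedean
case. Let $A_1, ..., A_w$ be the nonempty classes, in decreasing order of
$|\cdot|_v$.

Fix $m \leq w$. Start with a largest dissociated subset of $A_m$, and
adjoin in turn one element from each of $A_{m-2}, A_{m-4}, ...$. We check
that the set stays dissociated. Suppose that $x$ is being adjoined to the
dissociated set $S$; note that $|S| \leq D$. Every $y \in S$ has
$|y|_v < |x|_v$, and in the archimedean case $|y|_v < |x|_v/(D+1)$. In
both cases, therefore,
$$
\Big| \sum_{y \in S} \eps_y y \Big|_v\ <\ |x|_v
\quad {\rm whenever\ all\ } \eps_y \in \{-1,0,1\}.
$$
So $S \cup \{x\}$ is dissociated. It follows that
$$
\dim(A)\ \geq\ \dim(A_m) + \Big\lfloor \frac{m-1}{2} \Big\rfloor
\ \geq\ \dim(A_m) + \frac{m-2}{2}.
$$
Taking $m = w$ and using $\dim(A_w) \geq 1$, we get $w \leq 2D$. Thus
$\sum_{m \leq w} 1/m \leq 1 + \log 2D$, and so some $m$ has
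$|A_m| \geq |A|/(m(1 + \log 2D))$. We take $B = A_m$.
\hfill $\blacksquare$
\bigskip

The degree of $K$ may be enormous, and we can afford to apply Lemma
\ref{scale_lemma} at only a few of its embeddings. The next two lemmas show
that a few suffice. In both of them, $\Omega$ is a finite set with the
uniform probability measure, and $E$ is a space of real functions on
$\Omega$ of dimension $t \geq 1$, with norm
$\|f\|_2 = (\E_\omega f(\omega)^2)^{1/2}$. We identify $E$ with $\R^t$ by
means of an orthonormal basis. There are then vectors
$x(\omega) \in \R^t$ such that
\begin{equation} \label{isotropic}
f(\omega)\ =\ \langle f, x(\omega) \rangle,\qquad
\E_\omega\, x(\omega) x(\omega)^T\ =\ I.
\end{equation}

\begin{lemma} \label{places_lemma}
There are $\omega_1, ..., \omega_t \in \Omega$ such that the set
$$
\{ f \in E\ :\ |f(\omega_i)| \leq 1 {\rm\ for\ } i = 1, ..., t \}
$$
can be covered by $10^t$ balls of radius $1$ in the norm $\|\cdot\|_2$.
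\end{lemma}

\noindent {\bf Proof of the lemma.} Choose $\omega_1, ..., \omega_t$
independently at random. Let $Y$ be the matrix with rows $x(\omega_i)^T$,
and let $G = Y^T Y$. On expanding the determinant and using
(\ref{isotropic}), we see that the square of each $j \times j$ minor of
$Y$ has expectation $j!$. So the Cauchy-Binet formula gives
$\E \det G = t!$ and
$$
\E \det(tI + G)\ =\ \sum_{j=0}^t t^{t-j} \binom{t}{j}^2 j!
\ \leq\ t^t \sum_{j=0}^t \binom{t}{j}\ =\ (2t)^t\ \leq\ (2e)^t\, t!.
$$
We may therefore fix the $\omega_i$ so that
$$
\det(tI + G)\ \leq\ (2e)^t \det G.
$$
In particular $G$ is positive definite. The set to be covered lies in the
ellipsoid $f^T G f \leq t$. Its semi-axes $a_1, ..., a_t$ satisfy
$$
\prod_{i=1}^t (1 + a_i^2)\ =\ \frac{\det(tI+G)}{\det G}\ \leq\ (2e)^t.
$$
Take a maximal $1$-separated subset of this ellipsoid. The open balls of
radius $1/2$ about its points are disjoint, and they lie in the ellipsoid
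with the same axes and with semi-axes $2 \max(a_i, 1)$. Comparing volumes,
the number of points is at most
$4^t \prod_i \max(a_i,1) \leq 4^t (2e)^{t/2} \leq 10^t$.
\hfill $\blacksquare$

\begin{lemma} \label{norm_lemma}
Let $s \geq 1$ be an integer, and let $0 < \delta \leq 1$. The unit ball of
$E$ can be divided into at most $(C \sqrt{\log 4s}/\delta)^t$ parts, in
such a way that any $f_0, f_1, ..., f_{2s}$ in the same part satisfy
$$
\E_\omega \max_{1 \leq i \leq 2s} |f_i(\omega) - f_0(\omega)|\ \leq\ \delta.
$$
\end{lemma}

\noindent {\bf Proof of the lemma.} Put $w(\omega) = |x(\omega)|/\sqrt{t}$,
so that $\E_\omega w^2 = 1$. All of $E$ vanishes where $w$ does, and we
ignore such points. Let $q = 2 \lceil \log 4s \rceil$, and define the norm
$$
\|f\|_*\ :=\ \big( \E_\omega\, w^2 |f/w|^q \big)^{1/q}.
$$
H\"older's inequality gives $\|f\|_2 \leq \|f\|_*$. It also gives, for any
$g_1, ..., g_{2s} \in E$,
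\begin{equation} \label{max_bound}
\E_\omega \max_i |g_i|\ \leq\ \big( \E_\omega \max_i g_i^2 \big)^{1/2}
\ \leq\ \Big( \sum_i \|g_i\|_*^q \Big)^{1/q}\ \leq\ 2 \max_i \|g_i\|_*.
\end{equation}

Let $\mathcal B$ and $\mathcal B_*$ be the unit balls of $\|\cdot\|_2$ and
$\|\cdot\|_*$. A coordinate of a uniformly random point on the unit sphere
of $\R^t$ has $q$th moment
$$
\frac{1 \cdot 3 \cdots (q-1)}{t(t+2) \cdots (t+q-2)}\ \leq\ (q/t)^{q/2}.
$$
So, if $f$ is uniformly distributed in $\mathcal B$, then
$|f(\omega)|^q$ has mean at most $q^{q/2} w(\omega)^q$, and $\|f\|_*^q$ has
mean at most $q^{q/2}$. By Markov's inequality, at least half of
$\mathcal B$ lies in $2\sqrt{q}\, \mathcal B_*$. Hence
$$
{\rm vol}(\mathcal B)\ \leq\ 2 (2\sqrt{q})^t\, {\rm vol}(\mathcal B_*).
$$

Take a maximal subset of $\mathcal B$ which is $\delta/4$-separated in
$\|\cdot\|_*$. The translates of $(\delta/8) \mathcal B_*$ centred at its
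points have disjoint interiors and lie in $2 \mathcal B$. So it has at most
$(64 \sqrt{q}/\delta)^t$ points. Assign each element of $\mathcal B$ to a
nearest one of them. The resulting parts have diameter at most $\delta/2$
in $\|\cdot\|_*$, and (\ref{max_bound}) completes the proof.
\hfill $\blacksquare$
\bigskip

We now combine the last three lemmas to find the cluster.

\begin{lemma} \label{cluster_lemma}
Let $r, s \geq 1$ be integers, let $L \geq 3$, and let $0 < \delta \leq 1$.
Let $K$ be a number field, and let $A \subseteq K^*$ be a nonempty finite
set which lies in a group of rank at most $r$ and satisfies
$|\Sigma(A)| \leq e^L$. Then there are $b \in A$ and a set of units
$U \subseteq b^{-1} A$ such that
$$
|A|\ \leq\ \Big( C \Big(1 + \frac{L}{r}\Big)
\frac{(\log L)^2 \sqrt{\log 4s}}{\delta} \Big)^r\, |U|,
$$
and such that all $u_1, ..., u_{2s} \in U$ satisfy
\begin{equation} \label{small_tuple}
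\E_\sigma \max_{1 \leq i \leq 2s} \big| \log |\sigma(u_i)| \big|
\ \leq\ \delta.
\end{equation}
\end{lemma}

\noindent {\bf Proof of the lemma.} Put $D = 2L$, so that
$\dim(A) \leq D$, and let $\Gamma$ be the group generated by $A$. The
discrete valuations of $K$ span a subspace of ${\rm Hom}(\Gamma, \Q)$, of
dimension $j$ say. Choose valuations $v_1, ..., v_j$ that form a basis of
it. The units in $\Gamma$ are exactly the elements killed by
$v_1, ..., v_j$, and they form a group $\Gamma_0$ of rank at most $r - j$.

Let $\Omega$ be the set of embeddings of $K$. For $u \in \Gamma_0$, define
$f_u(\sigma) = \log |\sigma(u)|$. These functions span a real vector space
$E$ of dimension $t \leq r - j$. If $t \geq 1$, let
$\sigma_1, ..., \sigma_t$ be the embeddings given by Lemma
\ref{places_lemma}.

Apply Lemma \ref{scale_lemma} successively at
$v_1, ..., v_j, \sigma_1, ..., \sigma_t$, each time to the set produced by
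the previous application. Let $B$ be the final set, and let
$m_1, ..., m_{j+t}$ be the integers that arise. Put $m_i = 1$ for
$j + t < i \leq r$. Adding up the inequalities for the dimensions, we get
$$
m_1 + \cdots + m_r\ \leq\ 2D + 2r.
$$
So the inequality of arithmetic and geometric means gives
\begin{equation} \label{B_size}
|A|\ \leq\ (1 + \log 2D)^r m_1 \cdots m_r\, |B|
\ \leq\ \big( C (1 + L/r) \log L \big)^r\, |B|.
\end{equation}

Fix $b_0 \in B$. Every $u \in b_0^{-1} B$ lies in $\Gamma_0$, and satisfies
$$
|f_u(\sigma_i)|\ \leq\ \Delta\ :=\ \log(D+1),\qquad i = 1, ..., t.
$$
If $t = 0$, then every $f_u$ vanishes, and we take $b = b_0$ and
$U = b_0^{-1} B$. Otherwise, by Lemma \ref{places_lemma}, the functions
$f_u$ lie in $10^t$ balls of radius $\Delta$. Divide each of these balls by
Lemma \ref{norm_lemma}, rescaled, with $\delta/\Delta$ in place of
$\delta$. We obtain a set $B' \subseteq B$ with
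$$
|B|\ \leq\ \big( C \Delta \sqrt{\log 4s}/\delta \big)^t\, |B'|,
$$
for which all the functions $f_{b'/b_0}$, $b' \in B'$, lie in one part.
Take any $b \in B'$, and let $U = b^{-1} B'$. Since
$f_{b'/b} = f_{b'/b_0} - f_{b/b_0}$, we have (\ref{small_tuple}). The bound
for $|A|$ follows from (\ref{B_size}).
\hfill $\blacksquare$
\bigskip

The last lemma shows that a large and tight cluster has many sums. For
$s \geq 1$, let $p_1 < \cdots < p_s$ be the first $s$ primes exceeding
$4s$, and put $P(s) = p_s$. By Chebyshev's estimate,
\begin{equation} \label{chebyshev}
P(s)\ \leq\ C s \log 2s.
\end{equation}

\begin{lemma} \label{tarry_lemma}
Let $U$ be a finite set of units in a number field, and suppose that
(\ref{small_tuple}) holds for all $u_1, ..., u_{2s} \in U$ with
$\delta = 1/(2P(s))$. Then
$$
|U|\ \leq\ P(s) \big( 1 + |\Sigma(U)|^{1/s} \big).
$$
\end{lemma}

\noindent {\bf Proof of the lemma.} Write $P = P(s)$; we may assume that
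$|U| > P$. Suppose that
$$
x_1 + \cdots + x_s\ =\ y_1 + \cdots + y_s,\qquad x_i, y_i \in U.
$$
We claim that the $x_i$ and $y_i$ then solve the Tarry-Escott type system
\begin{equation} \label{tarry_system}
\sum_{i=1}^s x_i^{p_j}\ =\ \sum_{i=1}^s y_i^{p_j},\qquad j = 1, ..., s.
\end{equation}
To see this, let $p = p_j$ and $\gamma = \sum x_i^p - \sum y_i^p$. In the
ring of integers,
$$
\gamma\ \equiv\ \Big( \sum x_i \Big)^p - \Big( \sum y_i \Big)^p
\ =\ 0 \pmod p.
$$
If $\gamma \neq 0$, then $\gamma/p$ is a nonzero algebraic integer, whose
norm has absolute value at least $1$. Together with (\ref{small_tuple}),
this gives
$$
\log p\ \leq\ \E_\sigma \log |\sigma(\gamma)|\ \leq\
\log 2s + \frac{p}{2P}\ <\ \log 4s,
$$
contrary to $p > 4s$. This proves the claim.

The Jacobian determinant of the left-hand sides of (\ref{tarry_system}) is
$$
J(x_1, ..., x_s)\ =\ \det \big( p_j x_i^{p_j - 1} \big)_{i,j}.
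$$
As the $p_j$ are distinct, $J$ is a nonzero polynomial, and its degree in
each variable is less than $P$. By induction on the number of variables,
such a polynomial is nonzero at $(|U| - P)^s$ or more points of $U^s$. At
each such point the $x_i$ are distinct, so that
$x_1 + \cdots + x_s \in \Sigma(U)$. By the claim and Theorem
\ref{bezout_theorem}, at most $p_1 \cdots p_s \leq P^s$ of these points
have any given sum. Therefore
$$
|\Sigma(U)|\ \geq\ \Big( \frac{|U| - P}{P} \Big)^s,
$$
as required.
\hfill $\blacksquare$

\section{Proof of Theorem \ref{main_theorem1}} \label{section1}

We first show that if $A' \subseteq F^*$ lies in a group of rank at most
$r$, where $r \geq 1$, and if $|\Sigma(A')| \leq e^L$, where $L \geq 3$,
then
\begin{equation} \label{bogomolov_bound}
|A'|\ \leq\ L^2 \big( C_F (1 + L/r) (\log L)^2 \big)^r,
\end{equation}
with $C_F$ depending only on $F$.

Apply Lemma \ref{cluster_lemma} to $A'$, in the number field that $A'$
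generates, with $s = 1$ and $\delta = \min(1, c_F)$. By
(\ref{unit_height}), every element of the resulting set $U$ has height less
than $c_F$, and so is a root of unity. Hence the hypothesis of Lemma
\ref{tarry_lemma} holds for every $s$, and we use it with
$s = \lceil L/r \rceil$. Since $U$ is a dilate of a subset of $A'$, we have
$|\Sigma(U)| \leq e^L$. So (\ref{chebyshev}) gives
\begin{equation} \label{U_bound}
|U|\ \leq\ P(s) (1 + e^r)\ \leq\ C L^2 e^r.
\end{equation}
Inserting this into Lemma \ref{cluster_lemma}, we obtain
(\ref{bogomolov_bound}).
\bigskip

For the lower bound in the theorem, put
$$
L\ :=\ \frac{(\log n)^2}{\log_2 n + 3 \log_3 n},
$$
and suppose that some set $A \subseteq F$ of size $n$ has
$|\Sigma(A)| \leq e^L$ and $|\Pi(A)| \leq e^L$. Lemma \ref{rank_lemma},
with $M = L$, gives a set $A' \subseteq A$ of size at least $n/3$ in a
group of rank at most $r$, where $r$ is as in (\ref{r_def}). We have
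$L/r \leq 2 \log n$ and $\log L \leq 2 \log_2 n$. Taking logarithms in
(\ref{bogomolov_bound}), we find that
\begin{eqnarray*}
\log n\ &\leq&\ r \big( \log_2 n + 2 \log_3 n + O_F(1) \big)
+ O(\log_2 n) \\
&\leq&\ \frac{\log_2 n + 2 \log_3 n + O_F(1)}{\log_2 n + 3 \log_3 n}
\, \log n\ +\ O_F(\log_2 n).
\end{eqnarray*}
This is false for $n > n_0(F)$, which proves the lower bound.
\bigskip

For the upper bound we use the construction of Erd\H os and Szemer\'edi.
Given an integer $T$ with $2 \leq T \leq n$, let
$r = \lceil \log n/\log T \rceil$, and let $q_1, ..., q_r$ be the first $r$
primes. Let $A$ consist of any $n$ of the $T^r$ integers
$$
q_1^{e_1} \cdots q_r^{e_r},\qquad 0 \leq e_i < T.
$$
In a product of distinct elements of $A$, each prime has exponent less than
$nT$. Hence
\begin{equation} \label{example_products}
\log |\Pi(A)|\ \leq\ r \log (nT)\ \leq\ \frac{(\log n)^2}{\log T}
+ O(\log n).
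\end{equation}
Every subset sum is an integer between $0$ and $n (q_1 \cdots q_r)^T$, and
$\log(q_1 \cdots q_r) \ll r \log 2r$. So, provided that
$\log T \gg \log_2 n$, we have
\begin{equation} \label{example_sums}
\log |\Sigma(A)|\ \ll\ \log n + T r \log 2r\ \ll\ T \log n.
\end{equation}
Now take $T = \lfloor \log n/(\log_2 n)^2 \rfloor$. Then
$\log T = \log_2 n - 2 \log_3 n + o(1)$, and the bound
(\ref{example_sums}) is of smaller order than the bound
(\ref{example_products}). This gives the upper bound in the theorem.

\section{Proof of Theorem \ref{main_theorem2}}

Let $A'$, $r$ and $L$ be as at the start of section \ref{section1}, except
that $A'$ now lies in an arbitrary number field. This time we apply Lemma
\ref{cluster_lemma} with
$$
s\ =\ \lceil L/r \rceil,\qquad \delta\ =\ \frac{1}{2P(s)}.
$$
By (\ref{chebyshev}) we have $1/\delta \leq C (1 + L/r) \log L$, and also
$\log 4s \leq C \log L$. The resulting set $U$ satisfies the hypothesis of
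Lemma \ref{tarry_lemma}, so (\ref{U_bound}) holds again. It follows that
\begin{equation} \label{general_bound}
|A'|\ \leq\ L^2 \big( C (1 + L/r)^2 (\log L)^{7/2} \big)^r.
\end{equation}

Now put
$$
L\ :=\ \frac{(\log n)^2}{2 \log_2 n + 4 \log_3 n},
$$
and suppose that some set $A \subseteq \C$ of size $n$ has
$|\Sigma(A)| \leq e^L$ and $|\Pi(A)| \leq e^L$. As explained at the start
of section \ref{prelim_section}, we may assume that $A$ lies in a number
field. We take $A'$ and $r$ from Lemma \ref{rank_lemma}, with $M = L$, and
again $L/r \leq 2 \log n$. Then (\ref{general_bound}) gives
$$
\log n\ \leq\
\frac{2 \log_2 n + (7/2) \log_3 n + O(1)}{2 \log_2 n + 4 \log_3 n}
\, \log n\ +\ O(\log_2 n),
$$
which is false for large $n$. This proves the lower bound. The last
assertion of the theorem follows from Theorem \ref{main_theorem1}, because
$g_\C(n) \leq g_\R(n) \leq g_\N(n)$.

\section{Proof of Theorem \ref{main_theorem3}}

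Let $\kappa = 1$ if $A$ lies in the given Bogomolov field, and let
$\kappa = 2$ in the general case. We may assume that $A$ lies in a number
field. By (\ref{few_products}) and Lemma \ref{rank_lemma}, at least $n/3$
elements of $A$ lie in a group of rank at most $r$, where
$$
r\ =\ (\alpha + o(1)) \frac{\log n}{\log_2 n}.
$$
Fix $\beta$ with $0 < \beta < 1/(\kappa \alpha)$, and suppose that
$|\Sigma(A)| \leq e^L$ with $L = (\log n)^{1+\beta}$. Then
$1 + L/r = (\log n)^{\beta + o(1)}$. So (\ref{bogomolov_bound}) or
(\ref{general_bound}), as appropriate, gives
$$
\log n\ \leq\ (\kappa \beta + o(1))\, r \log_2 n\ =\
(\kappa \alpha \beta + o(1)) \log n.
$$
This is false for large $n$, and both lower bounds follow.

Finally, take the set $A \subseteq \N$ constructed in section
\ref{section1}, with
$$
T\ =\ \big\lceil (\log n)^{1/\alpha} \log_2 n \big\rceil.
$$
Then $\log T \geq \alpha^{-1} \log_2 n + \log_3 n$, so
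(\ref{example_products}) shows that (\ref{few_products}) holds for large
$n$. By (\ref{example_sums}),
$$
\log |\Sigma(A)|\ \ll_\alpha\ (\log n)^{1 + 1/\alpha} \log_2 n,
$$
and so the exponent $1 + 1/\alpha$ cannot be increased.

\begin{thebibliography}{99}

\bibitem{amoroso1} F. Amoroso and R. Dvornicich, {\it A lower bound for the
height in abelian extensions}, J. Number Theory {\bf 80} (2000), 260--272.

\bibitem{amoroso2} F. Amoroso and E. Viada, {\it Small points on
subvarieties of a torus}, Duke Math. J. {\bf 150} (2009), 407--442.

\bibitem{bloom} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov,
{\it The sum-product conjecture is false for real numbers},
arXiv:2605.28781.

\bibitem{bourgain} J. Bourgain and M.-C. Chang, {\it On the size of
$k$-fold sum and product sets of integers}, J. Amer. Math. Soc. {\bf 17}
(2004), 473--497.

\bibitem{blm} J. Bourgain, J. Lindenstrauss and V. Milman,
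{\it Approximation of zonoids by zonotopes}, Acta Math. {\bf 162} (1989),
73--141.

\bibitem{chang} M.-C. Chang, {\it The Erd\H os-Szemer\'edi problem on sum
set and product set}, Ann. of Math. {\bf 157} (2003), 939--957.

\bibitem{croot} E. Croot and D. Hart, {\it $k$-fold sums from a set with
few products}, arXiv preprint, April 2009.

\bibitem{dobrowolski} E. Dobrowolski, {\it On a question of Lehmer and the
number of irreducible factors of a polynomial}, Acta Arith. {\bf 34}
(1979), 391--401.

\bibitem{erdos} P. Erd\H os and E. Szemer\'edi, {\it On sums and products
of integers}, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983,
213--218.

\bibitem{fulton} W. Fulton, {\it Intersection Theory}, second edition,
Springer, 1998.

\bibitem{mudgal} A. Mudgal, {\it An Elekes-R\'onyai theorem for sets with
few products}, Int. Math. Res. Not. (2024).

\bibitem{palvolgyi} D. P\'alv\"olgyi and D. Zhelezov, {\it Query complexity
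and the polynomial Freiman-Ruzsa conjecture}, Adv. Math. {\bf 392} (2021).

\bibitem{schinzel} A. Schinzel, {\it On the product of the conjugates
outside the unit circle of an algebraic number}, Acta Arith. {\bf 24}
(1973), 385--399.

\bibitem{shkredov} I. D. Shkredov, {\it Additive dimension and the growth
of sets}, arXiv preprint, 2022.

\bibitem{stanley} R. P. Stanley, {\it A zonotope associated with graphical
degree sequences}, Applied Geometry and Discrete Mathematics, Amer. Math.
Soc., 1991, 555--570.

\end{thebibliography}

\end{document}
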